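\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Convex hulls of unitary orbits of normal elements\\ in simple $C^*$-algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $x$ and $y$ be normal elements of a unital separable simple $C^*$-algebra with tracial rank zero. Hu and Lin proved that $x$ lies in the closed convex hull of the unitary orbit of $y$ exactly when $x$ is a limit of images of $y$ under unital completely positive maps which asymptotically preserve traces. We give a short proof that rests on textbook facts about von Neumann algebras. It applies to every unital simple $C^*$-algebra, needs only positive maps, and also gives the distance from $x$ to the convex hull.
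\end{abstract}

\section{Introduction}

For two normal $n\times n$ matrices $x$ and $y$, Birkhoff's theorem \cite{B} shows that $x$ is a convex combination of unitary conjugates of $y$ precisely when some unital, positive, trace preserving map sends $y$ to $x$. The same description holds for the closed convex hull in a II$_1$ factor, by work of Hiai \cite{H} and of Argerami and Massey \cite{AM}. For self-adjoint elements of von Neumann algebras, see \cite{HN}.

In $C^*$-algebras, self-adjoint elements were treated under regularity assumptions in \cite{S} and \cite{NS}, and in general by Ng, Robert and Skoufranis \cite{NRS}. These papers depend on the order of the real line. For normal elements $x,y$ of a unital separable simple $C^*$-algebra $A$ with tracial rank zero, Hu and Lin proved (4.5 and 4.6 of \cite{HL}) that $x\in\overline{\conv(\uu(y))}$ if and only if there are unital completely positive maps $\psi_n:A\to A$ with
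\begin{equation}\label{HLcond}
\|\psi_n(y)-x\|\to0\quad\text{and}\quad
\sup_{\tau\in T(A)}|\tau(\psi_n(a))-\tau(a)|\to0\ \text{ for all }a\in A.
\end{equation}
Their proof passes through several nested finite dimensional approximations. It uses the Friis--R\o rdam theorem on almost normal elements \cite{FR}, Lin's $K$-theoretic criterion for approximation by normal elements with finite spectrum, and a procedure for correcting almost doubly stochastic matrices. We know of no other proof. Later related work includes \cite{MS}, on commuting tuples in subhomogeneous algebras, and \cite{KS}, on non-commuting tuples of matrices.

In this paper we prove the theorem of Hu and Lin without any of these tools, and for all unital simple $C^*$-algebras (see \ref{main} and \ref{HLthm} below). We work in the second dual $A^{**}$. There normal elements have spectral projections, and the maps $\psi_n$ have a limit which preserves traces exactly. Unless $A$ is a matrix algebra, $A^{**}$ is the sum of a type II$_1$ algebra and a properly infinite algebra. In the first summand, one unitary conjugation followed by Dixmier averaging takes $y$ close to $x$. In the second, $x$ is close to a compression of $y$ by an isometry, and this compression is a limit of averages of unitary conjugates. The small boundary hypothesis in Section 5 of \cite{HL} also becomes unnecessary (see \ref{measure}).

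Several of the ideas are borrowed. The passage to $A^{**}$ is Day's convexity argument \cite{D}. It is used for these convex hulls in \cite{NRS}, which is the closest work in method, and in \cite{ART}; compare also \cite{HZ}. The matrix case \ref{Lmatrix} is classical. Weak limits of doubly stochastic maps, and Dixmier averaging in the blocks of a partition, appear for II$_1$ factors in \cite{AM}, and averaging in a corner also appears in \cite{NRS}. Lemma \ref{Linf} combines Naimark's dilation, the approximation of isometries by unitaries \cite{DM}, and Powers' averaging estimate \cite{P}. What we add is this way of assembling them, together with the direct construction in \ref{Lfinite}, which needs neither an ordering of eigenvalues nor partitions into projections of equal trace.

\section{Notations}

Let $A$ be a unital $C^*$-algebra.

(1) We write $U(A)$ for its unitary group and put $\uu(y)=\{u^*yu:u\in U(A)\}$. The set of tracial states is $T(A)$. If it is empty, conditions on traces are vacuous.

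(2) An \emph{average} on $A$ is a convex combination $\Theta$ of maps $c\mapsto u^*cu$ with $u\in U(A)$. Averages are unital, completely positive and contractive. They preserve traces and fix the center.

(3) For $x,y\in A$, put
\[
d_A(x,y)=\dist\bigl(x,\conv(\uu(y))\bigr)=\inf_\Theta\|x-\Theta(y)\|.
\]
This function is $1$-Lipschitz in each variable and is unchanged when $y$ is replaced by a unitary conjugate. If $A=A_1\oplus A_2$, then any average on $A_1$ and any average on $A_2$ are the restrictions of a single average on $A$ (multiply the weights). Hence
\begin{equation}\label{sum}
d_A(x_1\oplus x_2,\,y_1\oplus y_2)\le\max_{i=1,2}d_{A_i}(x_i,y_i).
\end{equation}

(4) The symbols $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence. A projection $q\in A$ is \emph{full} if $\sum_{k=1}^n c_k^*qc_k=1$ for some $c_1,\dots,c_n\in A$.

(5) The normal extension of $f\in A^*$ to $A^{**}$ is again denoted by $f$. For a $C^*$-subalgebra $B\subset A$, we identify $B^{**}$ with the weak$^*$ closure of $B$ in $A^{**}$.

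\section{Preliminaries}

We use Birkhoff's theorem \cite{B}, that every doubly stochastic matrix is a convex combination of permutation matrices, and the following facts. Here $M$ is a von Neumann algebra with center $Z$, and the numbers refer to \cite{KR}.

\begin{itemize}
\item[(F1)] (Kaplansky density, 5.3.7.) For a unital $C^*$-algebra $A$, the group $U(A)$ is strongly dense in $U(A^{**})$.

\item[(F2)] (Type decomposition, 6.5.2 and 6.6.5.) $M$ is a direct sum of a type II$_1$ algebra, a properly infinite algebra, and algebras $M_n(Z_n)$ with $n$ finite and $Z_n$ abelian. Any of these may be zero.

\item[(F3)] (6.1.6, 6.2.4, 6.3.3, 6.3.8.) The range projections of $c$ and $c^*$ are equivalent. If $p\precsim q$ and $q\precsim p$, then $p\sim q$. A finite join of finite projections is finite. For every $n$, a properly infinite projection $q$ dominates $n$ mutually orthogonal projections equivalent to $q$.

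\item[(F4)] (Center-valued trace, 8.2.8, 8.4.3, 8.4.4.) If $M$ is finite, there is a faithful normal unital positive $Z$-linear map $E:M\to Z$ with $E(cc')=E(c'c)$. Projections $p,q$ with $E(p)=E(q)$ are equivalent. If $M$ is of type II$_1$, $p$ is a projection, and $h\in Z$ satisfies $0\le h\le E(p)$, then $h=E(r)$ for some projection $r\le p$.

\item[(F5)] (Dixmier's theorem, 8.3.5; and 5.5.6.) For each $c\in M$, the norm closure of $\conv(\uu(c))$ meets $Z$. For a projection $p\in M$, the center of $pMp$ is $Zp$.
\end{itemize}

\begin{lemma}\label{Lday}
If $A$ is a unital $C^*$-algebra and $x,y\in A$, then $d_A(x,y)\le d_{A^{**}}(x,y)$.
\end{lemma}

\begin{proof}
Suppose that $\delta=d_A(x,y)>0$. By the Hahn--Banach theorem, there is $f\in A^*$ of norm one with $\operatorname{Re}f(x-u^*yu)\ge\delta$ for all $u\in U(A)$. If unitaries $u_\alpha$ converge strongly to $u$, then $u_\alpha^*yu_\alpha\to u^*yu$ in the weak$^*$ topology. So, by (F1), the inequality holds for all $u\in U(A^{**})$. Thus $\|x-\Theta(y)\|\ge\delta$ for every average $\Theta$ on $A^{**}$.
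\end{proof}

The next three lemmas share the following data. We are given projections $q_1,\dots,q_m$ and positive elements $a_1,\dots,a_m$ in a von Neumann algebra $M$, and numbers $\mu_1,\dots,\mu_m\in\C$, with
\begin{equation}\label{data}
\sum_j q_j=\sum_j a_j=1.\qquad\text{We put}\quad y_0=\sum_j\mu_jq_j,\qquad a=\sum_j\mu_ja_j.
\end{equation}
Each lemma gives a condition under which
\begin{equation}\label{goal}
d_M(x,y_0)\le\|x-a\|\quad\text{for every normal }x\in M.
\end{equation}

\begin{lemma}\label{Lmatrix}
If $M=M_n(\C)$ and $\Tr(a_j)=\Tr(q_j)$ for all $j$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which $x$ is diagonal. After conjugating the $q_j$ by a common unitary, we may assume that they are diagonal too. Let $j(k)$ be the index for which $(q_{j(k)})_{kk}=1$, and put
\[
D_{ik}=(a_{j(k)})_{ii}/\Tr(q_{j(k)}),\qquad 1\le i,k\le n.
\]
Each $j$ occurs as $j(k)$ exactly $\Tr(q_j)=\Tr(a_j)$ times. Hence $D$ is doubly stochastic and $\sum_kD_{ik}(y_0)_{kk}=a_{ii}$. By Birkhoff's theorem, the diagonal part $a'$ of $a$ lies in $\conv(\uu(y_0))$. As $x$ is diagonal, $\|x-a'\|\le\|x-a\|$.
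\end{proof}

\begin{lemma}\label{Lfinite}
If $M$ is of type {\rm II}$_1$ and $E(a_j)=E(q_j)$ for all $j$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Both sides of \eqref{goal} are continuous in $x$. So we may assume that $x=\sum_i\lambda_ip_i$, where the $p_i$ are finitely many projections with sum $1$. Since $\sum_jE(p_ia_jp_i)=E(p_i)$, repeated use of (F4) splits each $p_i$ into projections:
\[
p_i=\sum_jr_{ij},\qquad E(r_{ij})=E(p_ia_jp_i).
\]
Then $E(\sum_ir_{ij})=E(a_j)=E(q_j)$, so $\sum_ir_{ij}\sim q_j$ for every $j$. Adding the partial isometries that give these equivalences, we see that $y_0$ is unitarily equivalent to
\[
y_1=\sum_{i,j}\mu_jr_{ij}.
\]
Put $N=\bigoplus_ip_iMp_i$ and $a'=\sum_ip_iap_i$. Then $y_1,a'\in N$, and $E(p_i(y_1-a'))=0$ for each $i$.

By (F5), there are averages $\Theta_n$ on $N$ such that $\Theta_n(y_1-a')$ converges in norm to a central element $c=\sum_iz_ip_i$ of $N$, where $z_i\in Z$. Since $c^*$ commutes with the unitaries of $N$ and $E$ is tracial,
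\[
E(c^*c)=\lim_nE\bigl(c^*\Theta_n(y_1-a')\bigr)=E\bigl(c^*(y_1-a')\bigr)=\sum_iz_i^*E\bigl(p_i(y_1-a')\bigr)=0.
\]
Thus $c=0$. Also $\Theta_n(x)=x$, because $x$ is central in $N$. Therefore
\[
d_M(x,y_0)\le\|x-\Theta_n(y_1)\|\le\|x-a'\|+\|\Theta_n(a'-y_1)\|\longrightarrow\|x-a'\|.
\]
Finally, $x-a'=\sum_ip_i(x-a)p_i$ has norm at most $\|x-a\|$.
\end{proof}

\begin{lemma}\label{Linf}
If $M$ is properly infinite and every $q_j$ is full, then $d_M(a,y_0)=0$. In particular, \eqref{goal} holds.
\end{lemma}

\begin{proof}
Fix $j$ and write $1=\sum_{k=1}^lc_k^*q_jc_k$. The range projections $s_k$ of $c_k^*q_j$ have join $1$, and $s_k\precsim q_j$. If $z$ is a central projection and $zq_j$ is finite, then $z=\bigvee_kzs_k$ is finite, so $z=0$. Hence $q_j$ is properly infinite, and there are $w_1,\dots,w_l\in q_jMq_j$ with $w_k^*w_{k'}=\delta_{kk'}q_j$. Then $v_j=\sum_kw_kc_k$ is an isometry with $q_jv_j=v_j$.

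Put $v=\sum_jv_ja_j^{1/2}$. Then $v^*q_jv=a_j$ for all $j$, so
\[
v^*v=1\quad\text{and}\quad v^*y_0v=a.
\]
Given $n$, choose mutually orthogonal projections $e_1,\dots,e_n$, each equivalent to $1$. The projection $1-v(1-e_k)v^*$ dominates $ve_kv^*\sim1$, so it is equivalent to $1$, and hence to $e_k$. Thus the partial isometry $v(1-e_k)$ extends to a unitary $u_k$ with $u_k(1-e_k)=v(1-e_k)$.

Put $t_k=u_k^*y_0u_k-a$. Then $\|t_k\|\le2\|y_0\|$ and $(1-e_k)t_k(1-e_k)=0$, so $t_k=e_kt_k+(1-e_k)t_ke_k$. By orthogonality,
\[
\Bigl\|\sum_ke_kt_k\Bigr\|^2=\Bigl\|\sum_kt_k^*e_kt_k\Bigr\|\le4n\|y_0\|^2.
\]
Taking adjoints gives the same bound for $\|\sum_k(1-e_k)t_ke_k\|^2$. Consequently
\[
\Bigl\|\frac1n\sum_{k=1}^nu_k^*y_0u_k-a\Bigr\|\le\frac{4\|y_0\|}{\sqrt n},
\]
which tends to $0$.
\end{proof}

\section{Simple $C^*$-algebras}

\begin{theorem}\label{main}
Let $A$ be a unital simple $C^*$-algebra, let $x,y\in A$ be normal, and put $B=C^*(1,y)$. Let $\psi_n:B\to A$ be unital positive linear maps such that $\tau(\psi_n(b))\to\tau(b)$ for all $b\in B$ and $\tau\in T(A)$. Then
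\[
\dist\bigl(x,\conv(\uu(y))\bigr)\le\limsup_{n\to\infty}\|x-\psi_n(y)\|.
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $\delta$, and put $M=A^{**}$. Unital positive maps are contractive, so for a free ultrafilter $\omega$ on $\mathbb N$ the formula
\[
S(f)(b)=\lim_{n\to\omega}f(\psi_n(b))
\]
defines a linear contraction $S:A^*\to B^*$. It takes states to states. Hence its adjoint $\Psi:B^{**}\to M$ is a unital positive contraction. For $f\in A^*$ we have $|f(x-\Psi(y))|=\lim_\omega|f(x-\psi_n(y))|\le\delta\|f\|$, and for $\tau\in T(A)$ we have $S(\tau)=\tau|_B$. That is,
\begin{equation}\label{Psi}
\|x-\Psi(y)\|\le\delta,\qquad\tau(\Psi(b))=\tau(b)\quad\text{for all }b\in B^{**},\ \tau\in T(A).
\end{equation}

Fix $\ep>0$ and choose distinct points $\mu_1,\dots,\mu_m$ forming an $\ep$-dense subset of $\spec(y)$. Assign each point of $\spec(y)$ to the nearest $\mu_j$, taking the least $j$ in case of a tie. This partitions $\spec(y)$ into Borel sets $Y_j$, and $Y_j$ is a neighborhood of $\mu_j$ in $\spec(y)$. Put
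\[
q_j=1_{Y_j}(y)\in B^{**},\qquad a_j=\Psi(q_j),
\]
and define $y_0$ and $a$ by \eqref{data}. Then $\|y-y_0\|\le\ep$ and $a=\Psi(y_0)$. By \eqref{Psi},
\begin{equation}\label{est}
\|x-a\|\le\delta+\ep,\qquad\tau(a_j)=\tau(q_j)\quad\text{for all $j$ and all }\tau\in T(A).
\end{equation}

We claim that $d_M(x,y_0)\le\|x-a\|$. If $A$ is finite dimensional, then $M=A$ is a matrix algebra and the claim is \ref{Lmatrix}. Otherwise $M$ has no nonzero summand $M_n(Z_n)$, since a character of $Z_n$ would give a unital homomorphism $A\to M_n(\C)$, which is injective by simplicity. By (F2), there is a central projection $z$ such that $zM$ is of type II$_1$ and $(1-z)M$ is properly infinite. By \eqref{sum}, it suffices to prove the claim in each of these two summands that is nonzero.

Let $E$ be the center-valued trace of $zM$. For each normal state $\rho$ on the center of $zM$, the map $c\mapsto\rho(E(zc))$ is a normal tracial state on $M$. It is therefore the normal extension of an element of $T(A)$. Such states $\rho$ separate the center, so \eqref{est} gives $E(za_j)=E(zq_j)$. Thus \ref{Lfinite} applies in $zM$.

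Since $Y_j$ is a neighborhood of $\mu_j$, there is a nonzero $g\in B_+$ with $q_jg=g$. As $A$ is unital and simple, there are finitely many $c_k\in A$ with
\[
1=\sum_kc_k^*g^2c_k=\sum_k(gc_k)^*q_j(gc_k).
\]
So $(1-z)q_j$ is full in $(1-z)M$, and \ref{Linf} applies there. This proves the claim.

Now \ref{Lday}, the claim and \eqref{est} give
\[
d_A(x,y)\le d_M(x,y)\le d_M(x,y_0)+\ep\le\delta+2\ep.
\]
Let $\ep\to0$.
\end{proof}

For separable algebras with tracial rank zero, the equivalence of (1), (2) and (3) below is the theorem of Hu and Lin.

\begin{corollary}\label{HLthm}
For normal elements $x,y$ of a unital simple $C^*$-algebra $A$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(1)] $x\in\overline{\conv(\uu(y))}$.
\item[\rm(2)] There are unital completely positive maps $\psi_n:A\to A$ with $\|\psi_n(y)-x\|\to0$ and $\tau\circ\psi_n=\tau$ for all $n$ and all $\tau\in T(A)$.
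\item[\rm(3)] There are unital completely positive maps $\psi_n:A\to A$ satisfying \eqref{HLcond}.
\item[\rm(4)] There are unital positive maps $\psi_n:C^*(1,y)\to A$ with $\|\psi_n(y)-x\|\to0$ and $\tau(\psi_n(b))\to\tau(b)$ for all $b\in C^*(1,y)$ and $\tau\in T(A)$.
\end{itemize}
Moreover, $d_A(x,y)=\inf_\psi\|x-\psi(y)\|$, where $\psi$ ranges over the unital positive maps $A\to A$ that preserve every tracial state.
\end{corollary}

\begin{proof}
For (1)$\Rightarrow$(2), take the $\psi_n$ to be averages. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate, and (4)$\Rightarrow$(1) follows from \ref{main}. In the last formula, $\le$ is \ref{main} for a constant sequence, and $\ge$ holds because averages are among the maps $\psi$.
\end{proof}

\begin{remark}
Simplicity cannot be omitted. In $B(\ell^2)$, which has no tracial state, let $y$ be the projection onto the span of a unit vector $\xi$, and put $\psi(c)=\langle c\xi,\xi\rangle1$. Then $\psi(y)=1$, whereas every element of $\overline{\conv(\uu(y))}$ is compact.
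\end{remark}

\section{Normal elements and measures on their spectra}

Hu and Lin also give a criterion that involves only the two spectra and the measures which the traces induce on them. They prove it sufficient under a small boundary hypothesis, and necessary when the trace is unique (5.7 and 5.11 of \cite{HL}, where $x$ and $y$ are interchanged). Both statements hold in all unital simple $C^*$-algebras, and the small boundary hypothesis can be dropped. We write $\iota$ for the identity function on a subset of $\C$.

\begin{corollary}\label{measure}
Let $x,y$ be normal elements of a unital simple $C^*$-algebra $A$, with spectra $X$ and $Y$. Suppose that there are unital positive maps $\Phi_n:C(Y)\to C(X)$ such that $\|\Phi_n(\iota)-\iota\|\to0$ and
\[
\tau(\Phi_n(g)(x))\to\tau(g(y))\quad\text{for all }g\in C(Y),\ \tau\in T(A).
\]
Then $x\in\overline{\conv(\uu(y))}$. If $A$ has exactly one tracial state, the converse also holds.
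\end{corollary}

\begin{proof}
For the first statement, apply \ref{main} to the maps $\psi_n(g(y))=\Phi_n(g)(x)$.

For the converse, let $\tau$ be the tracial state, which is faithful by simplicity. Given $\ep>0$, choose an average $\Theta$ with $\|\Theta(y)-x\|<\ep$. Choose also a finite partition of unity $\{f_i\}$ on $X$, with each $f_i$ nonzero and supported within $\ep$ of a point $\lambda_i$. Define states $\rho_i$ on $A$, and a unital positive map $\Phi:C(Y)\to C(X)$, by
\[
\rho_i(c)=\frac{\tau(f_i(x)c)}{\tau(f_i(x))},\qquad\Phi(g)=\sum_i\rho_i\bigl(\Theta(g(y))\bigr)f_i.
\]
Then $\tau(\Phi(g)(x))=\tau(\Theta(g(y)))=\tau(g(y))$. Moreover,
\[
|\rho_i(\Theta(y))-\lambda_i|\le\ep+|\rho_i(x)-\lambda_i|\le2\ep,
\]
so $\|\Phi(\iota)-\iota\|\le3\ep$. Taking $\ep=1/n$ gives the maps $\Phi_n$.
\end{proof}

\end{document}
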